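\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\e{\varepsilon}
\def\ri{r_{\rm in}}
\def\ro{r_{\rm out}}
\def\Go{G_{\rm out}}
\def\jp{\langle p\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Pinning of interfaces by obstacles of both signs:\\ the sharp range in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an elastic interface of dimension $n$ in a Poisson medium with small obstacles of two kinds. Positive obstacles, of intensity $\lambda_+$, hold the interface back with a finite force. Negative obstacles, of intensity $\lambda_-$, may be arbitrarily strong, so a blocking supersolution has to avoid them. Dondl, Jesenko and Scheutzow proved pinning for $n=1$ and sufficiently small obstacles. We determine how far their theorem extends.

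For $n=1$ and $\lambda_-\ge\lambda_+$, the largest admissible obstacle radius is of order $\lambda_+^{1/6}\lambda_-^{-2/3}$. For $n\ge2$ and rotationally symmetric obstacles, we find the asymptotics of the critical force, including the constant. The pinning theorem extends to $n=2$ for all intensities. For $n\ge3$ it holds below a critical value of $\lambda_-/\lambda_+$ and fails above it.

\smallskip\noindent
{\bf 2020 Mathematics Subject Classification.} 35R60, 60K35, 74N20.

\smallskip\noindent
{\bf Key words and phrases.} Quenched Edwards--Wilkinson model, critical force, Poisson obstacles, Lipschitz percolation, supersolutions
\end{abstract}

\section{Introduction}

The subject of this paper is the quenched Edwards--Wilkinson equation
\[
\partial_tu(t,x)=\Delta u(t,x)-f(x,u(t,x))+F,\qquad x\in\R^n .
\]
It describes an elastic interface, the graph of $u$, which a constant force $F$ pushes through a frozen random medium $f$. By comparison, an interface that starts at height zero is trapped below any non-negative stationary supersolution. The supremum of the forces for which such a barrier exists is the \emph{critical force} $F_c$.

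Pinning in periodic media was established in \cite{DY}. For Poisson obstacles that all oppose the motion, $F_c>0$ was proved in every dimension in \cite{DDS}. Conditions for the absence of pinning can be found in \cite{CDL,DS,BT}. For curvature-driven curves, the critical force scales like the square root of the obstacle density \cite{CDO}; see also \cite{FI}, which contains a recent overview.

Obstacles of both signs were treated by Dondl, Jesenko and Scheutzow \cite{DJS}. In their continuum model, $n=1$, the positive and negative obstacles have intensities $\lambda_\pm$ and size $\rho$, and the positive ones have strength of order $1/\rho$. They show that for $\rho\le\rho^*$ and small $F>0$ there is a positive supersolution which touches no negative obstacle. This gives pinning whatever the negative strengths are, for instance in media with zero mean. Their $\rho^*$ is of order $\lambda_-^{-3/2}$ as $\lambda_-\to\infty$. We are not aware of a later improvement, or of an extension to $n\ge2$.

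We keep this model and this notion of supersolution, and prove the following. For $n\ge2$ the positive obstacles are taken to be rotationally symmetric in $x$.
\begin{itemize}
\item If $n=1$ and $\lambda_-\ge\lambda_+$, the optimal $\rho^*$ is of order $\lambda_+^{1/6}\lambda_-^{-2/3}$ (Theorem~\ref{thm:one}, Corollary~\ref{cor:one}).
\item If $n=2$, small obstacles pin for all $\lambda_\pm$, and $F_c$ is asymptotic to a constant times $\lambda_+\rho^2\log(1/\rho)$. Pinning is lost only when $\lambda_-/\lambda_+$ reaches a critical multiple of $\log^2(1/\rho)$.
\item If $n\ge3$, then $F_c/\rho^n$ converges as $\rho\to0$, and the limit changes sign at a finite value of $\lambda_-/\lambda_+$. So the direct analogue of the theorem in \cite{DJS} is false in these dimensions.
\end{itemize}
The last two statements follow from one formula (Theorem~\ref{thm:main}), whose constants are determined by a single obstacle. In dimension one we obtain the sharp order, but no limiting constant.

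That a dilute medium should act through the averaged force of one defect is the picture of strong pinning theory in physics \cite{Lab,BGK}. Our barriers are minima of local ones, selected by Lipschitz percolation as in \cite{DDS,DJS}. The local barriers are built from point charges, in the manner of \cite{CM}. For the converse we combine a count of discretized interfaces, as in \cite{CDL,DS}, with sliding paraboloids, as in \cite{Sav}. All slopes have to be considered, because a barrier may be a cone whose tip rests on a rare cluster of obstacles. This resembles the facets described in \cite{JKK}.

\section{The model}

\subsection{Setting}

We scale the obstacles to unit size. Let $\varphi:\R^{n+1}\to[0,\infty)$ be Lipschitz, with $\varphi(0)>0$ and $\varphi=0$ outside the unit ball. The centers $(x_j,y_j)\in\R^n\times\R$ of the positive and negative obstacles form independent Poisson processes $\Pi^\pm$ with intensities $\e_\pm$. We write $\e=\e_+$ and
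\[
f(x,y)=\sum_{(x_j,y_j)\in\Pi^+}\varphi(x-x_j,y-y_j).
\]
A continuous function $v$ is a \emph{supersolution} at force $F$ if, throughout its domain,
\[
\Delta v\le f(x,v)-F\qquad\text{and}\qquad \dist\big((x,v(x)),\Pi^-\big)>1 .
\]
The inequality is meant in the viscosity sense or, equivalently, in the sense of distributions \cite{Ish}. In \cite{DJS} a positive obstacle is $\frac{2k}{\rho}\varphi_0(\cdot/\rho)$ with $\varphi_0$ supported in $B_\alpha$, and the negative ones are balls of radius $\alpha\rho$. Dilating $\R^{n+1}$ gives our setting, with
\begin{equation}\label{eq:scale}
\varphi=2k\alpha\,\varphi_0(\alpha\,\cdot),\qquad \e_\pm=\lambda_\pm(\alpha\rho)^{n+1},\qquad F=\alpha\rho\,F_{\rm original}.
\end{equation}

The existence of a supersolution on $\R^n$ that is bounded below is an analytic, hence measurable, event. It is translation invariant, so it has probability $0$ or $1$. In the second case, the probability of finding one above $-m$ tends to $1$ and does not depend on $m$. Thus there is a.s.\ a positive one. We let $F_c$ be the supremum of all $F\in\R$ for which this holds. It increases with $\varphi$ and $\e_+$, and decreases with $\e_-$.

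Minima of supersolutions are supersolutions, which gives a gluing rule.
\begin{itemize}
\item[(G)] Let $v_i$ be supersolutions on the sets $D_i$ of a locally finite open cover of $D$, continuous up to the boundary. If each $x\in D\cap\partial D_i$ lies in some $D_k$ with $v_k(x)<v_i(x)$, then $\min\{v_i(x):x\in D_i\}$ is a supersolution on $D$.
\end{itemize}
Poisson sums are estimated by $\log\E\exp\sum_ju(x_j,y_j)=\e_\pm\int(e^u-1)$ and the resulting Chernoff and Bernstein inequalities. In particular, if $0\le u\le1$ and the sum has mean $E$, it exceeds $s$ with probability at most $(eE/s)^s$. The letters $c,C$ denote positive constants independent of $\e_\pm$.

\subsection{Percolation}

The next lemma is a version of \cite{DDGHS}; compare the percolation argument in \cite{DJS}.

\begin{lemma}\label{lem:perc}
Let each site of $\Z^n\times\Z$ be closed with probability at most $q$. Suppose the sites can be given $k$ colors so that sites of equal color are independent. If $q^{1/k}\le1/(16n)$, there is a.s.\ a function $J:\Z^n\to\N_0$ with $|J(i)-J(i')|\le|i-i'|_1$ such that all sites $(i,J(i))$ are open. Moreover, $\P(J(i)\ge m)\le4(2q^{1/k})^m$.
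\end{lemma}

\begin{proof}
Consider self-avoiding paths from height $0$ which either step up from a closed site, or step down by one while moving to an adjacent column. Let $J(i)$ be the largest height reached in column $i$. If it is finite, it has the first two properties. At most $2^{m+2D}(2n)^D$ step sequences with $D$ downward steps end at $(i,m)$. Each is admissible with probability at most $q^{(m+D)/k}$. Sum over $D$ and over the final height.
\end{proof}

Let $\Gamma:\R^n\to\R$ be Lipschitz, $R\ge1$, $H\ge1+\operatorname{Lip}\Gamma$, and $D_i=B_{3\sqrt nR}(Ri)$. A \emph{cup} at the site $(i,j)$ is a supersolution $v$ on $D_i$, continuous on $\overline{D_i}$, such that $w=(v-\Gamma)/H-j$ satisfies
\[
-1\le w\le10n\ \text{ on }D_i,\qquad w\le2n\ \text{ on }Ri+[-\tfrac R2,\tfrac R2]^n,\qquad w\ge7n\ \text{ on }\partial D_i .
\]
These bounds hold, for example, if $v$ is within $H$ of $\Gamma+H(j+|x/R-i|^2)$.

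\begin{prop}\label{prop:cups}
There is $q_0(n)>0$ such that, if each site has a cup with probability at least $1-q_0$, then a.s.\ there is a supersolution $v\ge\Gamma-H$ on $\R^n$.
\end{prop}

\begin{proof}
The existence of a cup has a range of dependence bounded in terms of $n$. So Lemma~\ref{lem:perc} provides cups $v_i$ at the sites $(i,J(i))$. If $x\in\partial D_i$ and $Ri'$ is a lattice point closest to $x$, then $J(i')\le J(i)+\frac72n$. Hence $v_{i'}(x)<v_i(x)$, and (G) applies.
\end{proof}

\section{Interfaces of dimension one}

\begin{theo}\label{thm:one}
Let $n=1$. There are $c,C>0$, depending only on $\varphi$, such that
\begin{itemize}
\item[\rm(a)] $F_c\ge c\,\e_+^{1/2}$ if $\e_+\le c$ and $\e_-\le c\,\e_+^{1/4}$;
\item[\rm(b)] $F_c\le C(\e_+^{1/2}+\e_+)-c\,\e_-^2$ for all $\e_\pm>0$.
\end{itemize}
\end{theo}

\begin{proof}
(a) We use percolation on two scales. Choose small $r_0,\kappa\in(0,\frac12)$ with $\varphi\ge\kappa/r_0$ on the core $[-r_0,r_0]^2$. Define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''=(\kappa/r_0)1_{[-r_0,r_0]}$. Put
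\[
R=M\e^{-1/2},\quad H=\kappa R/3,\quad F=c_1\e^{1/2},\quad \e_-=c_1\e^{1/4},\quad R'=c_2/\e_- .
\]
We choose $M$ large, then $c_2$ small, then $c_1$ small, and finally $\e$ small. By Proposition~\ref{prop:cups} with $\Gamma=0$, it suffices to find a cup at $(0,0)$ with probability at least $1-q_0$.

With probability $1-e^{-cM^2}$ there is a positive center $(x_0,y_0)$ with $|x_0|\le R/10$ and $|y_0|\le H/20$. Write $X=x-x_0$ and
\[
\Gamma'=y_0+\psi(X)-\tfrac12(F+4R'^{-2})X^2,\qquad u_{i,j}=\Gamma'+2\big(j+(X/R'-i)^2\big),
\]
where $u_{i,j}$ is defined for $|X/R'-i|\le3$. Then $u_{i,j}''=\psi''-F$, and $\Gamma'$ has slope at most $1$ for $|X|\le5R$. Call $(i,j)$ closed if $|i|R'\le4R$ and the graph of $u_{i,j}$ meets a negative obstacle. This has probability at most $Cc_2$, with a bounded range of dependence. By Lemma~\ref{lem:perc}, with probability as close to $1$ as we wish, $J(0)=0$ and $J(i)\le\log(1/\e)$ for all $|i|R'\le4R$.

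Let $v=\min_iu_{i,J(i)}$ for $|X|\le\frac72R$. As in Proposition~\ref{prop:cups}, the functions glue. So $v$ avoids the negative obstacles and $v''\le\psi''-F$. For $|X|\le r_0$ we have $v=u_{0,0}$, whose graph stays in the core. Thus $v$ is a supersolution. Since $0\le v-\Gamma'\le2\log(1/\e)+2$, our choices give $|v/H-3|X|/R|\le\frac15$. Hence $v$ is a cup.

\smallskip
(b) Let $v\ge0$ be a supersolution. Then $v''$ is a measure, and $v'(T+)\ge-1$ for arbitrarily large $T$. For such $T$ put $I=\int_0^Tf(x,v)\,dx$ and $V=|v''|((0,T])$. The measure $f(x,v)-F-v''$ is non-negative and has mass at most $I-FT+C_v$ on $(0,T]$. With $F^-=\max(-F,0)$ we get
\begin{equation}\label{eq:balance}
FT\le I+C_v,\qquad V\le2I+2F^-T+C_v .
\end{equation}

Given $\ell,b>0$, we encode $v$ on the $m=\lceil T/\ell\rceil$ intervals $I_i=(i\ell,(i+1)\ell]$. Let $\theta_i$ be the affine function obtained by rounding $v(i\ell)$ to $b\Z$ and $v'(i\ell+)$ to $(b/\ell)\Z$. Let
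\[
t_i=\big\lceil(\ell/b)\,|v''|(I_i\cap(0,T])\big\rceil,\qquad S=\sum_i(t_i+1)\in[m,(\ell/b)V+2m].
\]
Then $|v-\theta_i|\le(t_i+2)b$ on $I_i\cap(0,T]$. Given $(\theta_i,t_i)$, there are at most $C(1+t_i)^2$ choices of $\theta_{i+1}$. So there are at most $e^{AS}$ codes with given $\theta_0$ and $S$, where $A$ is absolute. By Borel--Cantelli, an event of probability at most $e^{-(A+1)S}$ per code is a.s.\ excluded for each $\theta_0$ and all large $T$.

First take $\ell=c_3/(\e^{1/2}+\e)$ and $b=\max(\ell,1)$, so that $\e\ell b\le c_3<1$. For a fixed code, $I$ is bounded by the Poisson sum
\[
Y=\|\varphi\|_\infty\sum_{\Pi^+}\sum_i\big|\{x\in I_i:|x-x_j|\le1,\ |y_j-\theta_i(x)|\le(t_i+3)b\}\big| .
\]
Each obstacle contributes at most $2\|\varphi\|_\infty$, and $\E Y\le Cc_3S$. For small $c_3$ this gives $\E e^{8(A+2)Y}\le e^S$, so $\P(Y>S/8)\le e^{-(A+1)S}$. Therefore
\begin{equation}\label{eq:I}
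I\le V/8+C(\e^{1/2}+\e)T\qquad\text{for large }T.
\end{equation}

Next take $b=\frac1{10}$ and $\ell=6(A+1)/\e_-$. If $V\le bm/(4\ell)$, then $S\le3m$, and at least $m/2$ of the intervals $I_i\subset(0,T]$ have $t_i\le1$. Over these intervals no negative center lies within vertical distance $\frac12$ of $\theta_i$. This has probability at most $e^{-\e_-\ell m/2}\le e^{-(A+1)S}$. Hence $V\ge c\,\e_-^2T$ for large $T$.

By \eqref{eq:balance} and \eqref{eq:I}, $V/T\le C(\e^{1/2}+\e)+3F^-$. For $F<0$ the two bounds on $V$ give the claim. For $F\ge0$ they give $c\,\e_-^2\le C(\e^{1/2}+\e)$, while \eqref{eq:balance} and \eqref{eq:I} also give $F\le C(\e^{1/2}+\e)$. Adding these finishes the proof.
\end{proof}

Inserting \eqref{eq:scale} yields the optimal radius.

\begin{cor}\label{cor:one}
In the model of \cite{DJS}, let $\lambda_-\ge\lambda_+$. There are $c,C>0$, depending only on $k,\alpha,\varphi_0$, such that $F_c>0$ for $\rho\le c\lambda_+^{1/6}\lambda_-^{-2/3}$ and $F_c<0$ for $\rho\ge C\lambda_+^{1/6}\lambda_-^{-2/3}$.
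\end{cor}

\section{Interfaces of higher dimension}

\subsection{Scales and constants}

From now on $n\ge2$, and $\varphi(x,y)$ depends on $x$ only through $|x|$. We let $\e\to0$, put $L=\log(1/\e)$, and define
\[
(g,N,d)=\begin{cases}(L,\ L^{1/2},\ \e^{-1/2}L^{-4}),&n=2,\\ (1,\ L^2,\ L^4),&n\ge3.\end{cases}
\]
Further, let
\[
\sigma=\e g,\qquad \e_-=\beta\e g^2,\qquad F=\hat F\sigma,\qquad h_+=g,\quad h_-=1,\qquad \ro=d/L,
\]
with fixed $\beta>0$ and $\hat F\in\R$. For $n=2$ we also allow $\beta=0$; the negative obstacles are then omitted. The number $h_\pm$ is the vertical range over which an obstacle acts, and $h_\pm/g$ is the order of its total force. We drop the sign when it is clear. The phrase \emph{w.h.p.} means with probability tending to one, uniformly in the admissible deterministic data.

Write $\jp=\sqrt{1+|p|^2}$ for $p\in\R^n$. The \emph{flux} of an entire solution of $\Delta w=\varphi(x,w)$ is $\int\varphi(x,w)\,dx$. For $n=2$, let $\mu(p)$ be the supremum of the fluxes of solutions with $\nabla w\to p$ at infinity, and set
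\[
A^+(p)=\frac{\mu(p)^2}{8\pi},\qquad A^-(p)=8\pi\jp^2 .
\]
For $n\ge3$, let $\mu(a,p)$ be the supremum of the fluxes of solutions with $w-p\cdot x\to a$, and set
\begin{align*}
A^+(p)&=\int_\R\mu(a,p)\,da,\\
A^-(p)&=\min\Big\{\tfrac12\int|\nabla u|^2:u\in\dot H^1(\R^n),\ u\ge\jp+\sqrt{1-|x|^2}-p\cdot x\text{ on }B_1\Big\}.
\end{align*}
Finally, define
\begin{equation}\label{eq:Lambda}
\Lambda(\beta)=\sup_p\big(A^+(p)-\beta A^-(p)\big),\qquad \beta_c=\sup_p\frac{A^+(p)}{A^-(p)} .
\end{equation}
We have $A^+\le C\jp$ and $A^-\ge c\jp^2$, and $A^+$ is bounded if $n=2$. The radial solutions with $w(0)$ near $0$ have positive flux. For $n\ge3$, so does every solution whose limit $a$ is near $0$. Hence $A^+(0)>0$ and $0<\beta_c<\infty$. The function $\Lambda$ is continuous on our range of $\beta$, positive for $\beta<\beta_c$, and negative for $\beta>\beta_c$.

\subsection{Around a single obstacle}

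Place one obstacle, of either sign, at the origin. Let $W_a=W^\pm_{a,p}$ be the infimum of all supersolutions at force $0$ on $B_{\ro}$ with boundary values at least $a+p\cdot x$.

For a positive obstacle, $W_a$ is the minimal solution of $\Delta W=\varphi(x,W)$ with these boundary values, obtained by monotone iteration. For a negative obstacle it is the plane $a+p\cdot x$ if $|a|>\jp$. Otherwise every competitor lies above this plane and so passes above the ball. Then $W_a$ solves the classical obstacle problem for the upper hemisphere, and $W_a+t$ is a supersolution for every $t>0$.

In all cases $\Delta W_a$ is a measure of one sign, supported in $\overline{B_1}$. We normalize its mass as
\[
Q^\pm_p(s)=\frac gh\,\Delta W_{hs}(B_{\ro}).
\]
Let $\Go(r)$ be the Green function of $B_{\ro}$ with pole $0$, evaluated at radius $r$.

\begin{lemma}\label{lem:cell}
Let $|p|\le p_0$. With constants depending on $p_0$, the following hold.
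\begin{itemize}
\item[\rm(a)] $|W_a-a-p\cdot x|\le Ch$. For $|x|=r\ge2$,
\[
\Big|W_a(x)-a-p\cdot x+\frac hgQ_p(a/h)\Go(r)\Big|\le C_*h\,r^{1-n}.
\]
\item[\rm(b)] $Q_p$ is uniformly bounded and of uniformly bounded variation. It vanishes for $|s|\ge s_0-1$, where $s_0\ge p_0+2$ is a constant.
\item[\rm(c)] If $p_\e\to p$, then $\int Q^-_{p_\e}\to-A^-(p)$ and $\limsup\int Q^+_{p_\e}\le A^+(p)$. Also $\int Q_p^+\to A^+(p)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a positive obstacle, $0\le\Delta W_a\le C1_{B_1}$. For a negative one, $W_a-a-p\cdot x$ lies between $0$ and $2\jp$ times the capacitary potential of $B_1$. This gives the bounds on $W_a$ and $Q_p$, and the support of $Q_p$. Moving the pole of the Green function within $B_1$ changes it by $O(r^{1-n})$, which completes (a). The mean of $W_{hs}/h$ over $\partial B_2$ equals $s-Q_p(s)\Go(2)/g$, and it is non-decreasing in $s$. Since $\Go(2)\ge cg$, this proves (b).

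Consider a negative obstacle and $|a|\le\jp$. Let $E(a)$ be the least value of $\frac12\int|\nabla u|^2$ over $u\in H^1_0(B_{\ro})$ with $u\ge\sqrt{1-|x|^2}-p\cdot x-a$ on $B_1$. Then $E'(a)=\Delta W_a(B_{\ro})$ and $E(\jp)=0$, so $\int Q_p^-=-gE(-\jp)$. For $n\ge3$ this tends to $-A^-(p)$, locally uniformly in $p$. For $n=2$ the same is true, because the constraint at $a=-\jp$ has maximum $2\jp$ and every fixed disc has capacity $(4\pi+o(1))/L$ in $B_{\ro}$.

Consider a positive obstacle and $n\ge3$. Subsequential limits of $W_{a,p_\e}$ are entire solutions asymptotic to $a+p\cdot x$. So $\limsup Q^+_{p_\e}(a)\le\mu(a,p)$, and we integrate. Conversely, any such entire solution lies above $W_{a',p}$, where $a'=a-C\ro^{2-n}$. Comparing means over $\partial B_2$ gives $Q^+_p(a')\ge\mu(a,p)-o(1)$, uniformly in $a$.

Now let $n=2$. If $Q^+(s)>0$, the graph of $W_{hs}$ meets the obstacle. On $B_2$ we have $W_{hs}=Ls-Q^+(s)\Go(2)+O(1)$, so $Q^+(s)=4\pi s+o(1)$. These functions are bounded on $B_1$, and their subsequential limits are entire solutions with $\nabla w\to p$. Hence $Q^+_{p_\e}\le\mu(p)+o(1)$, which gives the upper bound. Conversely, an entire solution $w$ of flux $\mu>0$ equals $p\cdot x+\frac\mu{2\pi}\log|x|+O(1)$ at infinity. For fixed $0<s<\mu/4\pi$ and small $\e$, it therefore lies above $W_{hs}$. Then $W_{hs}$ is not a plane, and $Q_p^+(s)=4\pi s+o(1)$. Integrate over $s$.
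\end{proof}

The force in this problem can be changed at little cost. Let $\zeta$ be the radial solution of $\Delta\zeta=1+\operatorname{Lip}(\varphi)1_{B_1}\zeta$ with $\zeta(0)=1$. Then $1\le\zeta\le C(1+|x|^2)$. Subtracting $t\zeta$ from a supersolution raises its force by $t\ge0$. If the supersolution passes above a negative obstacle, we also add $t\max_{B_1}\zeta$. Since $\sigma\ro^2\to0$,
\begin{equation}\label{eq:force}
\text{a change of force by $O(\sigma)$ costs $o(1)$ in the supremum norm on $B_{\ro}$.}
\end{equation}

We need approximations of $Q_p$ with a margin. Given a small $\gamma>0$, fix $\ri\ge2$ large and then $\tau\in(0,\gamma)$ so that, for small $\e$,
\begin{equation}\label{eq:margin}
\gamma\,\Go(\ri)/g\ge2\tau+C_*\ri^{1-n}.
\end{equation}
This is possible because $\Go(r)/g\ge cr^{2-n}$ for fixed $r$. Take the infimum and the supremum of $Q_p$ over $[s-2\tau,s+2\tau]$, mollify on the scale $\tau$, and add $\mp\gamma$ times a cutoff. This gives bounded, uniformly Lipschitz functions $Q^\downarrow,Q^\uparrow$, supported in $|s|\le s_0+2$, with
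\begin{equation}\label{eq:profiles}
\begin{aligned}
&Q^\downarrow(s)\le Q_p(s+\tau)-\gamma,\quad Q^\uparrow(s)\ge Q_p(s-\tau)+\gamma&&\text{for }|s|\le s_0+1,\\
&-\gamma\le Q^\downarrow(s)\le0\le Q^\uparrow(s)\le\gamma&&\text{for }|s|\ge s_0 .
\end{aligned}
\end{equation}
By Lemma~\ref{lem:cell}(b), their integrals are within $C\gamma$ of $\int Q_p$.

\subsection{Localization}

Define $\ell_\pm$ by $\e_\pm h_\pm\ell_\pm^n=N$. Then $d\ll\ell_\pm\ll\e^{-1/2}$. Let $G$ be the fundamental solution of $-\Delta$. Let $\chi^0$ be a fixed smooth radial probability density, rescaled to have support in $B_{\ell/2}$, and let $\omega$ be the uniform probability density on $B_1$. For each sign put
\[
K^0=G-G*\chi^0,\qquad K=K^0*\omega,\qquad \chi=\chi^0*\omega .
\]
Then $K$ is supported in $B_\ell$, and
\begin{equation}\label{eq:K}
\begin{gathered}
\Delta K=\chi-\omega,\qquad 0\le K\le Cg,\qquad |\nabla K|\le C(1+|x|)^{1-n},\\
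K=\Go+o(g)\ \text{ for }2\le|x|\le\ro,\qquad K=o(g/N)\ \text{ for }|x|\ge\ro .
\end{gathered}
\end{equation}

Let $R=M\e^{-1/2}$, where $M$ and $M'$ are arbitrary constants. The \emph{window} around a continuous function $\Gamma$ consists of the obstacles with $|x_j|\le3R$ and $|y_j-\Gamma(x_j)|\le M'g$. An obstacle of the window is \emph{crowded} if another one lies at horizontal distance less than $d$, and \emph{isolated} otherwise.

\begin{lemma}\label{lem:sample}
Let $Q$ be Lipschitz with compact support. Let $\Gamma_t$, $|t|\le Cg$, be continuous functions which are Lipschitz in $t$ with constant $L^C$. Fix a sign, and give each obstacle of that sign the \emph{charge} $q_j=\frac hgQ\big((\Gamma_t(x_j)-y_j)/h\big)$. Then w.h.p., for all $t$ and all $x\in B_{5R/2}$:
\begin{itemize}
\item[\rm(a)] If $n=2$, no obstacle is crowded. If $n\ge3$, every ball of radius $2\max\ell_\pm$ contains the points $x_j$ of at most $2n$ crowded obstacles.
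\item[\rm(b)] $\sum_jq_j\chi(x-x_j)=\e_\pm h^2g^{-1}\big(\int Q+o(1)\big)$, and at most $CN$ charged obstacles have $|x-x_j|\le2\ell$.
\item[\rm(c)] If the charged obstacles over $B_{3R}$ belong to the window, then $\sum_j|q_j|K(x-x_j)\le C(n)h\|Q\|_\infty$. The terms with $|x-x_j|\ge d/2$ contribute $o(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The points $x_j$ of the window form a Poisson process of intensity at most $C\e g^3$. For $n=2$, the expected number of pairs at distance less than $d$ is at most $C(\e g^3)^2R^2d^2=CL^{-2}$. For $n\ge3$, a violation produces $k$ points in a slightly larger ball, with $2n\le k\le4n+2$, each within distance $d$ of another. These points carry a forest with at least $k/2$ edges shorter than $d$. The expected number of such forests is at most $L^C\e^n$, and $O(\e^{-n/2})$ balls suffice.

(b) For fixed $(x,t)$, the sum has mean $\e_\pm h^2g^{-1}\int Q$. Its terms are bounded by $Chg^{-1}\ell^{-n}$, and their number is dominated by a Poisson variable of mean $CN$. By Bernstein's inequality, both assertions hold with any fixed accuracy, except with probability $Ce^{-cN}$. A net of mesh $\ell L^{-C'}$ in $x$ and $L^{-C'}$ in $t$ has $e^{o(N)}$ points. The counting bound, applied with enlarged supports, controls the error between net points.

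(c) At most $2n+1$ charged obstacles have $|x-x_j|<d/2$. For the others, use (b) and \eqref{eq:K}.
\end{proof}

By conditioning, the lemma also applies to $\Pi^-$ when $\Gamma$ and $\Gamma_t$ depend on $\Pi^+$.

Now let $|p|\le p_0$, and let $\Gamma$ be smooth with $|\nabla\Gamma-p|\le Cg\e^{1/2}$ on $B_{3R}$. Put $\Gamma_t=\Gamma+t$ for $|t|\le Cg$. Given two profiles $Q_\pm$, we assign levels $a_j$ and charges $q_j=\frac hgQ_\pm(a_j/h)$, first to the positive obstacles and then to the negative ones:
\begin{align*}
a_j&=\Gamma_t(x_j)-y_j\ \text{ on }\Pi^+,& U_t^+&=\Gamma_t-\sum_{\Pi^+}q_jK_+(\cdot-x_j),\\
a_j&=U^+_t(x_j)-y_j\ \text{ on }\Pi^-,& U_t&=U_t^+-\sum_{\Pi^-}q_jK_-(\cdot-x_j).
\end{align*}
Take $M'$ so large that all relevant charged obstacles lie well inside the window around $\Gamma$. Lemma~\ref{lem:sample} gives w.h.p., on $B_{2R}$ and for all $t$,
\begin{gather}
\Delta U_t=\Delta\Gamma+\sum_jq_j\omega(\cdot-x_j)-\sigma\Big(\int Q_++\beta\int Q_-+o(1)\Big),\label{eq:lap}\\
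|U_t-\Gamma_t|\le C_1g .\label{eq:sup}
\end{gather}
Here $C_1$ depends only on $n$ and the size of the normalized charges. Near an isolated obstacle,
\begin{equation}\label{eq:local}
U_t(x_j+x)-y_j=a_j+p\cdot x-q_jK(x)+o(h)\qquad\text{for }|x|\le\ro .
\end{equation}
Indeed, $\Gamma$ is affine with slope $p$ up to $o(1)$ on this ball, and Lemma~\ref{lem:sample}(c) handles the other charges. The one exception is the effect of positive charges on a negative obstacle. Their potential at $x_j$ is part of $a_j$, and it varies over the ball by at most $CN\ro d^{1-n}=o(1)$.

Formulas \eqref{eq:lap}--\eqref{eq:local} remain valid if we replace the charges of the crowded obstacles by bounded numbers, keeping all $a_j$. This concerns only $n\ge3$. By Lemma~\ref{lem:sample}(a), it changes the last term of \eqref{eq:lap} by $O(\sigma/N)$, and \eqref{eq:local} by $O(d^{2-n})$.

We call an isolated obstacle \emph{active} if $|a_j|\le(s_0+1)h$.

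\subsection{A lower bound on the pinned force}

\begin{prop}\label{prop:lower}
If $\hat F<\Lambda(\beta)$, then $F_c\ge\hat F\sigma$ for small $\e$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cell}(c) and rotational symmetry, there are $p_0\ge0$ and small $\delta,\gamma>0$ such that, for $|p|=p_0$ and small $\e$,
\[
\int Q_+^\downarrow+\beta\int Q_-^\downarrow\ge\hat F+(2n+2)\delta .
\]
We look for cups over the cone $\Gamma_0=p_0\sqrt{1+|x|^2}$, with $R=M\e^{-1/2}$, $H=\delta\sigma R^2=\delta M^2g$ and $M$ large.

\emph{Cups far from the tip.} Consider a site with $i\in\Z^n$, height $k$, and $|i|\ge i_0(\e)$. Put $\Gamma=\Gamma_0+H(k+|x/R-i|^2)$ and $p=p_0i/|i|$. If $i_0$ is large, the preceding subsection applies on a ball containing $D_i$, and $\Delta\Gamma\le(2n+1)\delta\sigma$ there. We construct a supersolution within $H$ of $\Gamma$. Obstacles outside a sufficiently wide window can thus be deleted.

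Form $U=U_0$ with the profiles $Q^\downarrow_\pm$. Give the crowded positive obstacles charge $0$, and the crowded negative ones charge $-q^*$. Without the latter, \eqref{eq:sup} holds with $C_1$ independent of $M$. Choose the constant $q^*$ so that $U>\Gamma+H$ on their discs $\overline{B_1}(x_j)$. Then choose a constant $r_1>1$ so that $U\le\Gamma+C_1g+1$ outside the corresponding discs $B_{r_1}(x_j)$.

Remove from the domain of $U$ these closed unit discs, and the discs $\overline{B_{\ri}}(x_j)$ of the active obstacles. On the remaining set $\Delta U\le-F$, by \eqref{eq:lap} and since inactive obstacles have $q_j\le0$. By \eqref{eq:local} and \eqref{eq:profiles}, the graph of $U$ misses the inactive negative obstacles. So $U$ is a supersolution there.

Near an active obstacle use $y_j+W_{a_j+\tau h}(\cdot-x_j)$, changed by $o(1)$ as in \eqref{eq:force} into a supersolution at force $F$. By \eqref{eq:local} it exceeds $U$ on $\partial B_{\ro}(x_j)$. By Lemma~\ref{lem:cell}(a), \eqref{eq:margin} and \eqref{eq:profiles}, it lies below $U$ by at least $\tau h/2$ on $\partial B_{\ri}(x_j)$.

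Finally, let $O$ be a component of the union of the discs $B_{r_1}(x_j)$ of crowded negative obstacles. It has bounded diameter, and at most $2n$ obstacles lie over its unit neighborhood. Fix $x_O\in O$, and use on $O$ the function
\[
\Gamma(x_O)+b+p\cdot(x-x_O)-|F||x-x_O|^2 .
\]
Each negative obstacle excludes an interval of values $b$ of length at most $2\jp+1$. For large $M$, some $b\in[H/2,3H/4]$ therefore gives a supersolution. It exceeds $U$ on $\partial O$ and is smaller than $U$ on the removed unit discs.

By (G), the minimum of all these functions is a supersolution. For large $M$ it is within $H$ of $\Gamma$. So the site has a cup w.h.p.

\emph{The tip.} Fix a small $\e$. Over a bounded ball containing all $D_i$ with $|i|<i_0$, remove the negative obstacles and add a large bounded function of $x$ to $f$. For these $i$, the functions $\Gamma$ are then cups themselves. Proposition~\ref{prop:cups} gives a supersolution $v\ge-H$ in the modified medium.

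For some $m$, with positive probability there is such a $v$ with $|v|\le m$ near the modified region. On this event we need the modification only in a bounded subset of $\R^{n+1}$. There it can be achieved by deleting the negative centers and adding one uniformly distributed positive center to each cube of a fine grid. The law of the resulting configuration is absolutely continuous with respect to the original law. Hence a supersolution that is bounded below exists with positive probability, and therefore a.s.
\end{proof}

\subsection{Ridges}

We turn to the upper bound. Fix $\hat F$ and $\delta\in(0,1)$ with
\[
\hat F>\Lambda(\beta)+(2n+2)\delta .
\]
A \emph{paraboloid} will be a quadratic function $P$ with $D^2P=-\delta\sigma\,\mathrm{Id}$. A \emph{cell} is a cube of diameter $l=\kappa\e^{-1/2}$ in a fixed grid, where $\kappa<1$ is chosen below.

Let $\hat G(x)$ be the Green function of $B_{6l}$ with pole $0$, evaluated at radius $\max(|x|,1)$, if $|x|\le4l$, and let $\hat G(x)=0$ otherwise. For $H\ge2$, let $Z_H$ be the set of positive obstacles with $|y_j-P(x_j)|\le2H+|\nabla P(x_j)|$. Define
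\[
S_H(x)=\sum_{j\in Z_H}w_j\hat G(x-x_j),\qquad w_j=\min\{1,H/|\nabla P(x_j)|\}.
\]
The weights account for the fact that a steep interface crosses an obstacle in a thin slab.

\begin{lemma}\label{lem:pot}
For every $c_0>0$ there are $\kappa,c,h_0>0$ with the following property. For small $\e$, every paraboloid $P$, every ball $B$ of radius $\e^{-1}$ and every $H\ge h_0g$,
\[
\P\Big(\sup_BS_H>c_0H\Big)\le e^{-cLH/g}.
\]
\end{lemma}

\begin{proof}
On a unit cube, $S_H$ is bounded by one Poisson sum of the same form. Its kernel $\tilde G$ is a constant multiple of $\hat G$, with the cutoff moved to $5l$. Let $\theta=c'L/g$ with $c'$ small. Then
\[
\int(e^{\theta\tilde G}-1)\le C\theta l^2 .
\]
For $n=2$ this holds because $e^{\theta\tilde G}\le6l/|x|$. For $n\ge3$, the region $\theta\tilde G\le1$ contributes $C\theta l^2$, and the rest contributes at most $CL^3\e^{-1/2}$.

For each $x_j$, the integral of $w_j$ over the permitted $y_j$ is at most $6H$. Also $e^{\theta w\tilde G}-1\le w(e^{\theta\tilde G}-1)$ for $w\le1$. So the logarithm of the exponential moment of order $\theta$ is at most $C\e H\theta l^2=C\kappa^2\theta H$. Choose $C\kappa^2\le c_0/2$ and apply Chebyshev's inequality. The $O(\e^{-n})$ unit cubes are absorbed by taking $h_0$ large.
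\end{proof}

\begin{lemma}\label{lem:ridge}
There are $c_0=c_0(n,\varphi)>0$ and a constant $k_0$ such that the following holds. Let $v$ be a supersolution, and let $P,P'\le v$ be paraboloids whose vertices have horizontal distance $k\e^{-1/2}$, with $k\ge k_0$. Suppose that $v(x_0)\le P(x_0)+g$ and $v(x_0')=P'(x_0')$ at two points of one cell. Then $S_H(x_0)>c_0H$ for $H=\delta\kappa kg$, where $S_H$ is formed with $P$.
\end{lemma}

\begin{proof}
The affine function $P'-P$ is non-negative at $x_0'$ and has slope $H/l$. Thus $w=\min(v-P,H)\ge0$ equals $H$ on a fixed fraction $c_n$ of $\partial B_{3l}(x_0)$. Moreover, $\Delta w\le f_H+C\sigma$, where $f_H(x)=\sup_{0\le y-P(x)\le H}f(x,y)$.

Only obstacles in $Z_H$ contribute to $f_H$. Each does so on the intersection of $B_1(x_j)$ with a slab of width $Cw_j$. The singularity of $G$ is integrable on hyperplanes. So the integral of the Green function of $B_{3l}(x_0)$ over this set is at most $Cw_j\hat G(x_0-x_j)$. Green's formula gives
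\[
c_nH-g\le C'S_H(x_0)+C\sigma l^2,
\]
with $C'=C'(n,\varphi)$. Since $\sigma l^2\le g$, the claim follows for large $k_0$.
\end{proof}

We fix this $c_0$, and the corresponding $\kappa$ from Lemma~\ref{lem:pot}.

\subsection{Passing a cell}

\begin{prop}\label{prop:pass}
For every paraboloid $P$ and every cell there is an event, holding w.h.p., on which every supersolution $v\ge P$ satisfies $v>P+g$ in the cell. The event depends only on obstacles within horizontal distance $C\e^{-1/2}$ of the cell.
\end{prop}

\begin{proof}
Center the cell at $0$, and put $p=\nabla P(0)$ and $\Gamma_t=P+t-\delta\sigma|x|^2/2$. We raise a family $U_t$, which is continuous in $t$, starts below $P$, and stays below $P$ on $B_{2R}\setminus B_R$. We show that it never touches $v$.

\smallskip
\emph{Step 1: $|p|>p_0$, where $p_0$ is large.} Let $H=h_0g$ and $-H/4\le t\le H/2$. Choose $M$ with $\delta\sigma R^2>2H$. Put $q=C_0/|p|$ and
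\[
U_t^0=\Gamma_t-q\sum_{j\in Z_H}K_+(\cdot-x_j).
\]
We will fix $C_0$ first, then enlarge $h_0$, then choose a constant $K_0$, and finally $p_0$.

For any fixed $c_1>0$, w.h.p.\ the following hold on $B_{3R}$, with sums over $j\in Z_H$ such that $|x-x_j|\le2\ell_+$:
\begin{equation}\label{eq:steep}
q\sum_jK_+(x-x_j)\le\frac H{10},\qquad
q\sum_j1\le C\e\ell_+^n\Big(1+\frac H{|p|}\Big),\qquad
q\sum_j(1+|x-x_j|)^{1-n}\le c_1 .
\end{equation}
The first bound follows from Lemma~\ref{lem:pot}, since $K_+\le C\hat G$ and $q\le2C_0w_j/\min(|p|,H)$. The second concerns Poisson variables of mean at least $cN$, and follows as in Lemma~\ref{lem:sample}(b). In the third, the sum has terms at most $1$ and mean at most $\e^{1/3}|p|$. It exceeds $c|p|$ with probability at most $(C\e^{1/3})^{c|p|}\le\e^n$ if $p_0$ is large, and we take a union over unit cubes. For small $c_1$ we obtain $|\nabla U^0_t-p|\le1$.

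Next we charge the negative obstacles. Apply Lemma~\ref{lem:sample} to the family $U_t^0+|p|/2$, with a profile $-1\le Q\le0$ supported in $[-K_0,K_0]$ and satisfying $\int Q=-K_0$. Here we replace $\omega$ by the uniform density on $B_{1/4}$. The function $u_t=\sum_j|q_j|K_-(\cdot-x_j)$ then satisfies $0\le u_t\le C_3$, where $C_3$ depends only on $n$.

For $j\in Z_H$, let $\nu_j$ equal $\|\varphi\|_\infty$ on $\{x\in B_1(x_j):|U_t^0(x)-y_j|\le C_3+3\}$ and $0$ elsewhere. Each line parallel to $p$ meets this set in length at most $C/|p|$. So $\int\nu_j\le q$ for a suitable $C_0$. Add a multiple of $\omega(\cdot-x_j)$ to $\nu_j$ to make its mass exactly $q$. Then
\[
\big|K_+^0*\nu_j-qK_+(\cdot-x_j)\big|\le Cq(1+|x-x_j|)^{1-n}.
\]
Far from $x_j$ this holds because the masses agree. Near $x_j$ it follows by also integrating along lines parallel to $p$. Define
\[
U_t=\Gamma_t-\sum_{j\in Z_H}K^0_+*\nu_j+u_t .
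\]
By \eqref{eq:steep}, $|U_t-U_t^0|\le C_3+1$ if $c_1$ is small. Outside the discs $\overline{B_{1/4}}(x_j)$ of the charged negative obstacles,
\[
\Delta U_t\ge\sum_j\nu_j-\sigma\Big(2n\delta+\frac Cg+\frac{Ch_0}{p_0}-\beta K_0+o(1)\Big).
\]
The bracket is smaller than $\hat F-\delta$. For $\beta>0$ we achieve this by taking $K_0$ large. For $n=2$ and $\beta=0$ we use $g\to\infty$, $\Lambda(0)\ge0$ and a large $p_0$.

Suppose that $U_t$ first touches $v$ at $x_*$. Then $x_*\in\overline{B_R}$ and $P\le v<P+H$ near $x_*$, so $f(x,v)\le\sum_j\nu_j$ near $x_*$. If $x_*$ lies outside the small discs, $v-U_t$ is strictly superharmonic near its minimum, which is impossible.

Now consider a charged negative obstacle, so that $|U_t^0(x_j)+|p|/2-y_j|\le K_0$. For large $p_0$,
\[
v(x_j+p/|p|)\ge U_t(x_j+p/|p|)\ge y_j .
\]
As $v$ is continuous and avoids the ball, it passes above it. So $v\ge y_j$ on $B_1(x_j)$. On $\overline{B_{1/4}}(x_j)$, however, $U_t\le y_j-|p|/4+K_0+C<y_j$. Thus there is no contact at all. In the cell, \eqref{eq:steep} now gives $v\ge U_{H/2}>P+g$.

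\smallskip
\emph{Step 2: $|p|\le p_0$.} By Lemma~\ref{lem:cell}(c) we can choose $\gamma$ so that $\int Q_+^\uparrow+\beta\int Q_-^\uparrow\le\Lambda(\beta)+\delta$ for all these $p$ and small $\e$. Form $U_t$ with the profiles $Q^\uparrow_\pm$. Give the crowded positive obstacles charge $\|\varphi\|_\infty|B_1|$, and the crowded negative ones charge $0$. By \eqref{eq:lap},
\begin{equation}\label{eq:sub}
\Delta U_t\ge-F+\tfrac12\delta\sigma+\sum_jq_j\omega(\cdot-x_j).
\end{equation}
Let $t$ run from $-(C_1+1)g$ to $T=(C_2+3)g$, where $C_2$ is specified below. Choose $M$ with $\delta\sigma R^2/2>T+C_1g$. Choose the window so wide that $P$, all $U_t$ and all charged obstacles lie well inside it. Let $\Omega$ be $\overline{B_{2R}}$ minus the open discs $B_{\ri}(x_j)$ of the isolated obstacles.

Assume $v\ge U_t$ on $\Omega$, and consider an isolated obstacle whose disc meets $\overline{B_R}$. If it is active or positive, then
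\begin{equation}\label{eq:above}
v\ge y_j+W_{a_j-\tau h}(\cdot-x_j)-o(1)\qquad\text{on }B_{\ro}(x_j).
\end{equation}
To see this, take the minimum of $v$ and a plane of slope $p$ which lies well inside the window, but above $U_t$ and above all charged or active obstacles. Since $v\ge P$, this minimum is a supersolution at force $-|F|$ for obstacle $j$ alone. Correct the force by \eqref{eq:force}. By \eqref{eq:local}, the result competes in the definition of $W_{a_j-\tau h}$.

If the obstacle is active, then \eqref{eq:above}, Lemma~\ref{lem:cell}(a) and \eqref{eq:margin}--\eqref{eq:local} give $v>U_t$ on $\partial B_{\ri}(x_j)$.

If it is inactive, we claim that $v\ge U_t$ in $B_{\ri}(x_j)$. At points of this disc where $v<U_t$, we have $f(x,v)=0$. This is clear for a negative obstacle. For a positive one, either $a_j<0$ and $U_t$ passes below it, or $a_j>0$ and $v$ passes above it by \eqref{eq:above}. Since $q_j\ge0$, inequality \eqref{eq:sub} and the minimum principle prove the claim.

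A first contact in $\Omega$ would therefore be an interior local minimum of $v-U_t$, at distance at least $\ri$ from all isolated obstacles. Near such a point $f(x,v)\le\sum_jq_j\omega(\cdot-x_j)$, because only crowded obstacles contribute. This contradicts \eqref{eq:sub}.

Hence $v\ge U_T$ on $\Omega$ and in the inactive discs, and \eqref{eq:above} holds in the active discs. By \eqref{eq:sup} and Lemma~\ref{lem:cell}(a), $v\ge\Gamma_T-C_2g$ in the cell, with $C_2$ depending only on $n,\varphi,p_0$. Since $\Gamma_T\ge P+T-g$ there, we get $v>P+g$.
\end{proof}

\subsection{An upper bound on the pinned force}

It remains to show that the rare cells where Proposition~\ref{prop:pass} fails cannot carry a supersolution.

\begin{prop}\label{prop:upper}
If $\hat F>\Lambda(\beta)$, then for small $\e$ there is a.s.\ no non-negative supersolution at force $\hat F\sigma$.
\end{prop}

\begin{proof}
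Let $v\ge0$ be one, and put $V(X)=v(\e^{-1/2}X)/g$. Define
\[
\Phi(\xi)=\max_X\big(\xi\cdot X-\tfrac12|X|^2-V(X)/\delta\big),\qquad t(\xi)=\delta\big(\tfrac12|\xi|^2-\Phi(\xi)\big),
\]
and let $X(\xi)$ be a maximizer. For $t=t(\xi)$, the paraboloid
\[
P_{\xi,t}(x)=g\big(t-\tfrac\delta2|\e^{1/2}x-\xi|^2\big)
\]
touches $v$ from below at $\e^{-1/2}X(\xi)$. The function $\Phi$ is convex, $X(\xi)$ is a subgradient, and $-V(0)/\delta\le\Phi\le|\xi|^2/2$. So for all large $m$, $\Phi$ is $Cm$-Lipschitz on $[-2m,2m]^n$, with $C=C(n)$.

Put
\[
D(\xi)=\sum_{k=1}^n\big(\Phi(\xi+2ne_k)+\Phi(\xi-2ne_k)-2\Phi(\xi)\big).
\]
By convexity, $\Phi$ exceeds its tangent at $\xi$ by at most $D(\xi)$ on $B_2(\xi)$. Consequently
\begin{equation}\label{eq:incr}
\begin{gathered}
|X(\xi+e_1)-X(\xi)|\le D(\xi),\\
\big|t(\xi+e_1)-t(\xi)-\delta(\xi_1+\tfrac12-X_1(\xi))\big|\le D(\xi).
\end{gathered}
\end{equation}
The sum of $D$ over $\{1,\dots,m\}^n$ telescopes and is at most $Cm^n$. Hence there is a row $\xi^i=(i,\xi')$, $1\le i\le m$, with $\sum_iD(\xi^i)\le Cm$.

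The \emph{code} of this row consists of $\xi'$, the cells $z_i$ containing the contact points, and the integers $t_i=\lfloor t(\xi^i)\rfloor$. There are polynomially many choices for $(\xi',z_1,t_1)$, and at most $e^{Cm}$ for the numbers $\lceil D(\xi^i)\rceil$. Given these, \eqref{eq:incr} leaves at most $C(1+D(\xi^i))^{n+1}$ choices at step $i$. So the code belongs to a deterministic list of at most $e^{C_4m}$ codes, where $C_4$ does not depend on $\e$.

Fix a code. For each cell $z$ occurring in it, let $i$ and $i+k_z$ be the first and last indices at which it occurs. Then $\sum_z(1+k_z)\ge m$. The paraboloid $P=P_{\xi^i,t_i}$ satisfies $P\le v$, and $v\le P+g$ somewhere in $z$. So the event of Proposition~\ref{prop:pass} fails for $(P,z)$. If $k_z\ge k_0$, Lemma~\ref{lem:ridge} also gives $\sup_zS_H>c_0H$ for $H=\delta\kappa k_zg$.

Enlarge $k_0$ so that $\delta\kappa k_0\ge h_0$, and let $\theta$ be any constant. By Proposition~\ref{prop:pass} and Lemma~\ref{lem:pot}, for small $\e$ the requirement on $z$ has probability at most $e^{-\theta(1+k_z)}$. It involves only obstacles within horizontal distance $C\e^{-1/2}$ of $z$.

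We can therefore color the cells with $C_5$ colors, independently of $\e$, so that the requirements within each color are independent. Some color carries at least $m/C_5$ of the sum $\sum_z(1+k_z)$. Thus the code is realized with probability at most $e^{-\theta m/C_5}$. For $\theta=C_5(C_4+1)$, the probability that any code of length $m$ is realized is at most $e^{-m}$. But $v$ realizes a code for every large $m$.
\end{proof}

\subsection{Putting it together}

We arrive at the main result.

\begin{theo}\label{thm:main}
Let $n\ge2$, and let $\varphi$ be rotationally symmetric in $x$. Put $g=\log(1/\e_+)$ if $n=2$, and $g=1$ if $n\ge3$. Suppose that
\[
\e_+\to0,\qquad \frac{\e_-}{\e_+g^2}\to\beta,
\]
where $\beta\in(0,\infty)$, or $\beta=0$ and $n=2$. Then, with $\Lambda$ and $\beta_c\in(0,\infty)$ from \eqref{eq:Lambda},
\[
\frac{F_c}{\e_+g}\longrightarrow\Lambda(\beta)=\sup_{p\in\R^n}\big(A^+(p)-\beta A^-(p)\big).
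\]
In particular, for small $\e_+$ the following dichotomy holds. If $\beta<\beta_c$, there is a.s.\ a positive supersolution at some force $F>0$. If $\beta>\beta_c$, there is a.s.\ none, even at $F=0$.
\end{theo}

\begin{proof}
For $\e_-=\beta\e_+g^2$, combine Propositions~\ref{prop:lower} and~\ref{prop:upper}. The general case follows because $F_c$ is monotone in $\e_-$ and $\Lambda$ is continuous.
\end{proof}

\begin{cor}\label{cor:main}
Consider the model of \cite{DJS} in dimension $n\ge2$, with $\varphi_0$ rotationally symmetric in $x$ and fixed $\lambda_\pm>0$. As $\rho\to0$, the critical force in the original variables satisfies
\[
F_c=\begin{cases}\big(3\Lambda(0)+o(1)\big)\,\lambda_+(\alpha\rho)^2\log(1/\rho),&n=2,\\[2pt]
\big(\Lambda(\lambda_-/\lambda_+)+o(1)\big)\,\lambda_+(\alpha\rho)^n,&n\ge3.\end{cases}
\]
Thus small obstacles always pin for $n=2$. For $n\ge3$ they pin if $\lambda_-<\beta_c\lambda_+$, and they do not if $\lambda_->\beta_c\lambda_+$.
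\end{cor}

\begin{proof}
Insert \eqref{eq:scale} into Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Any admissible $\varphi$ lies between two rotationally symmetric shapes. Without symmetry, the dichotomy in Theorem~\ref{thm:main} therefore holds with two constants in place of $\beta_c$. Together with Theorem~\ref{thm:one}, this shows for every shape that the critical intensity $\e_-$ has order
\[
\e_+^{1/4}\quad(n=1),\qquad \e_+\log^2(1/\e_+)\quad(n=2),\qquad \e_+\quad(n\ge3).
\]
The lower bounds on $F_c$ apply to negative obstacles of arbitrary strengths. The upper bounds concern barriers that avoid those obstacles, and we make no claim about the speed of the interface above $F_c$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BGK} G.~Blatter, V.~B. Geshkenbein, and J.~A.~G. Koopmann. Weak to strong pinning crossover. {\em Phys. Rev. Lett.}, 92:067009, 2004.

\bibitem{BT} T.~Bodineau and A.~Teixeira. Interface motion in random media. {\em Comm. Math. Phys.}, 334(2):843--865, 2015.

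\bibitem{CM} D.~Cioranescu and F.~Murat. A strange term coming from nowhere. In {\em Topics in the Mathematical Modelling of Composite Materials}, pages 45--93. Birkh\"auser, 1997.

\bibitem{CDO} L.~Courte, P.~Dondl, and M.~Ortiz. A proof of Taylor scaling for curvature-driven dislocation motion through random arrays of obstacles. arXiv:2106.00798, 2021.

\bibitem{CDL} J.~Coville, N.~Dirr, and S.~Luckhaus. Non-existence of positive stationary solutions for a class of semi-linear PDEs with random coefficients. {\em Netw. Heterog. Media}, 5(4):745--763, 2010.

\bibitem{DDGHS} N.~Dirr, P.~W. Dondl, G.~R. Grimmett, A.~E. Holroyd, and M.~Scheutzow. Lipschitz percolation. {\em Electron. Commun. Probab.}, 15:14--21, 2010.

\bibitem{DDS} N.~Dirr, P.~W. Dondl, and M.~Scheutzow. Pinning of interfaces in random media. {\em Interfaces Free Bound.}, 13(3):411--421, 2011.

\bibitem{DY} N.~Dirr and N.~K. Yip. Pinning and de-pinning phenomena in front propagation in heterogeneous media. {\em Interfaces Free Bound.}, 8(1):79--109, 2006.

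\bibitem{DJS} P.~Dondl, M.~Jesenko, and M.~Scheutzow. Pinning of interfaces in a random medium with zero mean. {\em Interfaces Free Bound.}, 23:305--321, 2021. arXiv:2002.00800.

\bibitem{DS} P.~W. Dondl and M.~Scheutzow. Ballistic and sub-ballistic motion of interfaces in a field of random obstacles. {\em Ann. Appl. Probab.}, 27(5):3189--3200, 2017.

\bibitem{FI} J.~Fischer and J.~Ingmanns. A sufficient criterion for ballistic behavior of forced geometric motions in random environments. arXiv:2611.32724, 2026.

\bibitem{Ish} H.~Ishii. On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions. {\em Funkcial. Ekvac.}, 38:101--120, 1995.

\bibitem{JKK} H.~Jeong, B.~Kahng, and D.~Kim. Anisotropic surface growth model in disordered media. {\em Phys. Rev. Lett.}, 77:5094--5097, 1996.

\bibitem{Lab} R.~Labusch. Calculation of the critical field gradient in type-II superconductors. {\em Cryst. Lattice Defects}, 1:1--16, 1969.

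\bibitem{Sav} O.~Savin. Small perturbation solutions for elliptic equations. {\em Comm. Partial Differential Equations}, 32:557--578, 2007.

\end{thebibliography}

\end{document}
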